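\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nrmk}[thm]{Remark}

\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\dcl}{\operatorname{dcl}}
\renewcommand{\tilde}{\widetilde}

\title{Covers of o-minimal groups without structure theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Edmundo's theorem that a definably connected
group $G$, definable in an arbitrary o-minimal structure, fits into an exact
sequence $1\to\pi_1(G)\to\tilde G\to G\to 1$ of locally definable groups, and
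that the group law lifts uniquely to every connected pointed covering. Earlier
proofs in this generality rest on the trichotomy theorem and the structure
theory of definable groups. We replace these by a one-page proof of definable
choice.
\end{abstract}

\section{Introduction}

Fix an o-minimal structure $\N$ on a dense linear order $N$ without end points.
It need not be saturated or expand an ordered group. Definable sets may involve
parameters, and \cite{vdd} is our reference for monotonicity, cell
decomposition and dimension.

The main results of \cite{E01}, its Theorems 5.15 and 5.16, lift group laws and
homomorphisms to coverings of connected locally definable groups. For the
universal covering they give the exact sequence above. The formal part of the
argument is that of topology. The difficulty is to find enough definable paths
and homotopies, and for this one needs definable choice in the group. In
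\cite{E01}, following the definable case \cite{E03}, choice is deduced from the
existence of quotients, the classification of semisimple groups \cite{pps} and
an analysis of solvable groups based on \cite{ps}. It therefore depends on the
trichotomy theorem \cite{pst}. Later treatments either work where choice is
given, in expansions of ordered groups \cite{ee,eep} or in structures with
definable Skolem functions \cite{dem}, or, as in \cite{emprt}, embed the group
in a product of group-intervals by \cite[Theorem 3]{epr}. The proof of that
embedding again uses trichotomy and structure theory.

Sections \ref{sec man}--\ref{sec cov} set up manifolds, paths and coverings.
Their only geometric ingredient is that a set with choice splits into simply
connected cells. Its proof slides paths vertically, as in \cite{dem}. Since we
are free to shrink the cells, we do not need the theorem of \cite{dem} on
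continuous sections over open covers. The lifting arguments and the
construction of the universal cover from paths are the classical ones; for
their o-minimal versions see \cite{E01,ee,eep}.

Section \ref{sec groups} contains the new argument, a direct proof of choice.
Near the identity, the operation $xt^{-1}y$ produces a midpoint of $x$ and $y$.
Choice then spreads to the whole group because left and right translations
commute. After this we cover the group by translates of open cells, as in
\cite{p,ee}, and deduce the main results, Theorems \ref{thm main1},
\ref{thm main2} and \ref{thm main3}. Besides basic o-minimality, the only
result we quote is Pillay's theorem that a definable group is a definable
manifold. The last subsection checks that our short definition of homotopy
agrees with the one in \cite{E01}.

Theorem 5.16 of \cite{E01} is printed without a hypothesis on fundamental
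groups that it needs. Theorem \ref{thm main3} gives the necessary and
sufficient condition.

\section{Locally definable manifolds}\label{sec man}

\subsection{Manifolds and groups}

\begin{defn}{\em
A {\it manifold} of dimension $n$ is a Hausdorff space covered by countably
many open {\it charts}, each identified with a definably connected open
definable subset of $N^n$, with definable overlaps and transition maps. A subset
is {\it locally definable} if its trace on every chart is definable, and
{\it definable} if it also lies in finitely many charts. A {\it morphism} is a
continuous map whose restriction to each chart has definable graph. A manifold
is {\it connected} if it has no proper nonempty clopen locally definable
subset. A {\it locally definable group} is a manifold with a group law whose
multiplication and inversion are morphisms.
}\end{defn}

In \cite{E01} these are called properly $\bigvee$-definable manifolds,
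continuous strictly properly $\bigvee$-definable maps and (with the convention
of Remark 5.4 there) strictly properly $\bigvee$-definable groups. We keep
track of parameters in Remark \ref{rmk param}.

\begin{fact}[\cite{p}]
Every definable group carries a manifold structure with finitely many charts
making it a locally definable group. It is connected if and only if it has no
proper definable subgroup of finite index.
\end{fact}

\subsection{Definable choice}

\begin{defn}{\em
A definable set $D$ {\it has choice} if for every definable family
$(D_t)_{t\in T}$ of nonempty subsets of $D$ there is a definable map
$s:T\to D$ with $s(t)\in D_t$ for all $t$. A manifold has choice if all its
definable subsets do.
}\end{defn}

Choice passes to definable subsets, definable images, finite unions and finite
products. Fix an $|N|^+$-saturated elementary extension $\M$ of $\N$. By
compactness, $D$ has choice if and only if, for every finite tuple $a$ from
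$M$, every nonempty $Na$-definable subset of $D(\M)$ has a point with
coordinates in $\dcl(Na)$.

We shall use two standard observations. The second is the density of isolated
types \cite{pis}.

\begin{lem}\label{lem basic}
(1) If $x\in M\setminus N$ is in the closure of an $N$-definable set
$Z\subseteq M$, then $Z$ contains an $N$-definable open interval around $x$.

(2) Every nonempty $A$-definable subset of $M^n$ contains an {\em $A$-atom},
that is, a minimal nonempty $A$-definable set.
\end{lem}

\pf
(1) The boundary of $Z$ is a finite subset of $N$.

(2) For $n=1$, take a point of the set in $\dcl(A)$ if there is one, and
otherwise one of its maximal intervals. In general, choose the coordinates of a
point successively, each in an atom over $A$ and the preceding coordinates.
The type of this point over $A$ is isolated.
\qed

\section{The fundamental group}

\subsection{Paths and homotopies}

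Let $X$ be a manifold or a definable subset of one. An {\it arc} in $X$ is a
continuous definable map $[a,b]\to X$, with $a\le b$ in $N$, traversed in one
of the two directions. A {\it path} is a finite sequence of arcs, each starting
where the previous one ends; there is an empty path at each point. We write
$\alpha\cdot\beta$ for concatenation and $\bar\alpha$ for the reversed path. A
{\it plate} is a set
\[
P=\{(t,s): a\le t\le b,\ f(t)\le s\le g(t)\},
\]
where $f\le g$ are continuous definable functions $[a,b]\to N$.

\begin{defn}{\em
{\it Homotopy} is the least equivalence relation $\sim$ on paths in $X$,
compatible with concatenation, such that $F\alpha\sim F\beta$ whenever
$F:P\to X$ is a continuous definable map on a plate and $\alpha,\beta$ are
paths in $P$ with the same initial and final points.
}\end{defn}

Taking $f=g$, we see that we may subdivide and reparametrise arcs, delete
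constant arcs and cancel $\alpha\cdot\bar\alpha$. So homotopy classes form a
groupoid, and continuous definable maps preserve homotopy. The classes of loops
at $x$ form the {\it fundamental group} $\pi_1(X,x)$. We call $X$
{\it simply connected} if any two of its points are joined by a path, unique up
to homotopy.

\subsection{Simply connected cells}

\begin{lem}\label{lem cells}
A definable set $D\subseteq N^n$ with choice is a finite disjoint union of
simply connected cells.
\end{lem}

\pf
We use induction on $n$, the case $n=0$ being trivial. We may assume that $D$
is a cell. Its projection $D'\subseteq N^{n-1}$ has choice, and there is a
definable $\sigma:D'\to N$ whose graph lies in $D$. By cell decomposition and
induction, $D'$ splits into simply connected cells $C'$ on which $\sigma$ is
continuous. We show that the cell $C=D\cap(C'\times N)$ is simply connected.

For $z=(w,s)\in C$ let $v_z$ be the vertical arc from $z$ to
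$r(z)=(w,\sigma(w))$. Since $r(C)$ is definably homeomorphic to $C'$, it
suffices to prove
\begin{equation}\label{eq slide}
\gamma\sim v_z\cdot r\gamma\cdot\bar v_{z'}
\end{equation}
for every arc $\gamma=(\delta,\eta):[a,b]\to C$ from $z$ to $z'$. Let $P$ be
the plate between $\min(\eta,\sigma\delta)$ and $\max(\eta,\sigma\delta)$, and
let $F(t,s)=(\delta(t),s)\in C$. The two sides of (\ref{eq slide}) are the
images under $F$ of paths in $P$ with the same ends.
\qed

\begin{cor}\label{cor comp}
Let $X$ be a manifold with choice. A definable subset of $X$ has finitely many
path components. They are definable, and they are open if the set is open.
Moreover, $X$ is connected if and only if it is path connected.
\end{cor}

\pf
The path components are unions of cells given by Lemma \ref{lem cells} in
finitely many charts. Those of an open set are open because boxes are path
connected. Applied to the charts, this shows that the path components of $X$
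are locally definable and clopen. Conversely, no arc can leave a clopen locally
definable set.
\qed

\section{Covering spaces}\label{sec cov}

In this section $X$ is a manifold with choice.

\subsection{Liftings}

\begin{defn}{\em
A countable family $\W$ of open definable subsets of $X$ is {\it admissible} if
every definable subset of $X$ is covered by finitely many of its members. A
surjective morphism $q:Y\to X$ is a {\it covering} if, for every $W$ in some
admissible family $\W$, the set $q^{-1}(W)$ is a disjoint union of open
definable {\it sheets}, each mapped homeomorphically onto $W$. The
automorphisms $\phi$ of the manifold $Y$ with $q\phi=q$ form the group
$Cov(Y/X)$.
}\end{defn}

Fix such $q$ and $\W$. A definably connected definable subset of $q^{-1}(W)$
lies in one sheet. Hence every definable subset of $Y$ is covered by finitely
many sheets, and so $Y$ has choice.

\begin{lem}\label{lem lift}
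Let $F:P\to X$ be a continuous definable map on a plate, let $z\in P$ and let
$q(y)=F(z)$. There is a unique continuous definable $\tilde F:P\to Y$ with
$q\tilde F=F$ and $\tilde F(z)=y$.
\end{lem}

\pf
Two lifts agree on a definable clopen set, which gives uniqueness. A closed
rectangle retracts onto $P$ by $(t,s)\mapsto(t,\max(f(t),\min(s,g(t))))$, so we
may assume that $P$ is a rectangle. We extend the lift from $z$ one coordinate
at a time. Thus it suffices to extend a continuous definable lift from
$R\times\{s_0\}$ to $R\times[c,d]$, where $R$ is a point or a closed interval.

Cover the image of $F$ by finitely many $W\in\W$. Take a cell decomposition of
$R\times[c,d]$ compatible with $R\times\{s_0\}$ and the sets $F^{-1}(W)$. Two
consecutive cells above a cell of $R$ are a graph and a band. They lie in a
common $F^{-1}(W)$, since an open set containing the graph meets the band. A
continuous definable lift on one of them takes its values in one sheet over
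$W$, and we extend it to the other using the same sheet. Moving up and down
from $R\times\{s_0\}$, we obtain a definable lift $\tilde F$ that is continuous
on each vertical segment.

Let $B\times J$ be a relatively open box mapped by $F$ into some $W$. For
$(w,s)\in B\times J$, the sheet containing $\tilde F(w,s)$ depends only on $w$,
and $\tilde F$ is continuous at $(w,s)$ exactly when this sheet is constant
near $w$. That condition is independent of $s\in J$, and it holds if
$s_0\in J$. So for fixed $w$, the definable set of $s$ such that $\tilde F$ is
continuous at $(w,s)$ is clopen and contains $s_0$. It is therefore $[c,d]$.
\qed

In particular a path $\gamma$ starting at $q(y)$ has a unique lift starting at
$y$. We denote the final point of that lift by $y*\gamma$. Homotopic paths have
homotopic lifts, because $F\alpha$ and $F\beta$ lift to $\tilde F\alpha$ and
$\tilde F\beta$. Hence $y*\gamma$ depends only on the class $[\gamma]$, and for
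a loop $\gamma$,
\begin{equation}\label{eq stab}
y*\gamma=y\iff[\gamma]\in q_*\pi_1(Y,y).
\end{equation}

\begin{lem}\label{lem morph}
Let $Z$ be a manifold with choice, $f:Z\to X$ a morphism and $\tilde f:Z\to Y$
any map with $q\tilde f=f$. Then $\tilde f$ is a morphism if and only if
$\tilde f(z')=\tilde f(z)*f\gamma$ for every arc $\gamma$ in $Z$ from $z$ to
$z'$. If $Z$ is connected, such a morphism is determined by one value.
\end{lem}

\pf
If $\tilde f$ is a morphism, then $\tilde f\gamma$ lifts $f\gamma$. This gives
the formula and, by Corollary \ref{cor comp}, the last assertion. Conversely, a
chart $O$ of $Z$ is covered by finitely many sets $O\cap f^{-1}(W)$, each with
finitely many path components, all open and definable. By the formula,
$\tilde f$ maps each component into one sheet $S$, so it equals
$(q|_S)^{-1}f$ there.
\qed

\subsection{Existence of universal coverings}

A {\it good cover} of $X$ is an admissible family of simply connected sets,
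each definably homeomorphic to an open cell.

\begin{prop}\label{prop univ}
Suppose that $X$ is connected and has a good cover $\W$. Let $\tilde X$ be the
set of homotopy classes of paths starting at a fixed point $x_0$, and let
$p[\alpha]$ be the final point of $\alpha$. Then $\tilde X$ is a simply
connected manifold, $p$ is a covering, and
$[\alpha]*\gamma=[\alpha\cdot\gamma]$.
\end{prop}

\pf
By Corollary \ref{cor comp}, $p$ is onto. For $W\in\W$ and $p[\alpha]\in W$,
call the set $\{[\alpha\cdot\gamma]:\gamma\text{ a path in }W\}$ a sheet over
$W$. These sheets partition $p^{-1}(W)$, and each is mapped bijectively onto
$W$ because $W$ is simply connected. If $S,S'$ are sheets over $W,W'$, then
$p(S\cap S')$ is a union of path components of $W\cap W'$. So it is open and
definable, and $S$ meets only finitely many sheets over $W'$.

By o-minimality, every path can be subdivided into arcs each lying in a member
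of $\W$. Hence any two sheets are linked by a finite chain of overlapping
sheets, and there are only countably many sheets. Take them as charts. The
resulting space is Hausdorff, since $X$ is Hausdorff and distinct points of a
fibre lie in disjoint sheets. Thus $p$ is a covering. The formula for $*$ holds
for arcs in a member of $\W$, hence for all paths. It shows that $\tilde X$ is
path connected, and that a loop at the class of the empty path projects to a
null-homotopic loop. Such a loop is then null-homotopic itself.
\qed

\section{Locally definable groups}\label{sec groups}

Let $G$ be a locally definable group of dimension $n$.

\subsection{Choice in groups}

Lemma \ref{lem local} and Theorem \ref{thm choice} are due to Edmundo
\cite{E03,E01}; what is new is their proof. Both are trivial when $n=0$.

\begin{lem}\label{lem local}
Some open definable neighbourhood $U$ of $1$ has choice.
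\end{lem}

\pf
Work in a chart around $1$. Let $\rho$ be a coordinate function, and let $s(t)$
be the point obtained from $1$ by replacing that coordinate by $t$. For a small
closed interval $J$ with $\rho(1)$ in its interior, the function
\[
m(x,t,y)=\rho\big(s(x)s(t)^{-1}s(y)\big)
\]
is defined and continuous on $J^3$. If $x<y$, then $m(x,x,y)=y>x$ and
$m(x,y,y)=x<y$. By continuity,
\[
\mu(x,y)=\min\{t\in[x,y]:m(x,t,y)\le t\}
\]
exists and lies strictly between $x$ and $y$. From a nonempty definable subset
of $J$, choose its least element if there is one, and otherwise apply $\mu$ to
the ends of its first interval. So $J$ has choice. Let $U$ be a small open box
around $1$ inside the product of these intervals, one for each coordinate.
\qed

\begin{thm}\label{thm choice}
$G$ has choice.
\end{thm}

\pf
Let $X$ be a chart and $\rho:X\to N$ a coordinate function, which we may take
to be the first. It suffices to show that $\rho(X)$ has choice. We work in
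$\M$, keeping the same names for definable sets and maps.

Suppose that some nonempty $Na$-definable subset of $\rho(X)$ misses
$\dcl(Na)$. It is then a finite union of $Na$-definable open intervals; let $L$
be one of them. As $L\cap N=\emptyset$, some end point $x$ of $L$ lies in
$M\setminus N$. We have $x\in\dcl(Na)$, and $x\in\rho(X)$ by Lemma
\ref{lem basic}(1). Moreover,
\begin{equation}\label{eq gap}
L\cap\dcl(Nau)=\emptyset\quad\text{for every }u\in U.
\end{equation}
Indeed, if $f(u)\in L$ for an $Na$-definable function $f$, then by choice in
$U$ also $f(u')\in L$ for some $u'$ in $\dcl(Na)$, which is impossible.

For $g\in X$ put
\[
E(g)=\{v\in U: gv\in X\text{ and }\rho(gv)=\rho(g)\}.
\]
We first make $E$ constant along a fibre of $\rho$, then across nearby fibres,
and then contradict (\ref{eq gap}).

\medskip
{\it Step 1.} Let $D_x\subseteq\rho^{-1}(x)$ be an $Nx$-atom. Then $E$ is
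constant on $D_x$. For otherwise the $Nx$-definable set
$\bigcup_{g\in D_x}E(g)\setminus\bigcap_{g\in D_x}E(g)\subseteq U$ has a point
$v$ in $\dcl(Nx)$, and the condition $v\in E(g)$ splits the atom. Replace $x$
by a variable $t$ in the formula for $D_x$. By Lemma \ref{lem basic}(1) there
is an $N$-definable open interval $I\ni x$ such that, for all $t\in I$, the set
$D_t$ is a nonempty subset of $\rho^{-1}(t)$ on which $E$ has a constant value
$E_t$.

\medskip
{\it Step 2.} Let $Z$ be the union, over $v\in U$, of the boundaries of the
sets $\{t\in I:v\in E_t\}$. It is $N$-definable. Each boundary is finite, hence
contained in $\dcl(Nv)$, so $Z\cap L=\emptyset$ by (\ref{eq gap}). Thus $x$ is
in the closure of $I\setminus Z$, and by Lemma \ref{lem basic}(1) we may shrink
$I$ so that it misses $Z$. Now the truth of $v\in E_t$ does not depend on
$t\in I$. Hence $E$ is constant on the $N$-definable set
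$D=\bigcup_{t\in I}D_t$.

\medskip
{\it Step 3.} Pick $g\in D_x$ and an $N$-definable cell $C\subseteq D$
containing $g$. Since $x\notin N$, the set $\rho(C)$ is an open interval. The
projection of a cell onto its base is an open map, so $\rho(Ug\cap C)$ is a
neighbourhood of $x$. Hence there is $u\in U$ with $ug\in C$ and
$\rho(ug)\in L$. Consider the $Nxu$-definable function
\[
h\longmapsto\rho(uh)\quad\text{on}\quad T=\{h\in C:\rho(h)=x,\ uh\in C\}.
\]
It is locally constant: if $h,hv\in T$ with $v\in U$, then $v\in E(h)=E(uh)$,
and so $\rho(uhv)=\rho(uh)$. Its image is therefore finite, and so is contained
in $\dcl(Nxu)\subseteq\dcl(Nau)$. But the image contains $\rho(ug)\in L$,
contradicting (\ref{eq gap}).
\qed

\begin{cor}\label{cor good}
$G$ has a good cover, which can be taken finite if $G$ is definable.
\end{cor}

\pf
Let $X$ be a chart. Cover $UX$ by finitely many charts, split each into simply
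connected cells by Lemma \ref{lem cells}, and let $V$ be the union of the open
cells. It suffices to cover $X$ by finitely many translates of $V$.

Take $u_0,\dots,u_n\in U(\M)$ with $\dim(u_0\dots u_n/N)=n(n+1)$, and let
$g\in X(\M)$. Since $\dim(g/N)\le n$, we have
$\dim(u_0\dots u_n/Ng)\ge n^2>(n+1)(n-1)$. So $\dim(u_i/Ng)=n$ for some $i$.
The product $u_ig$ then has dimension $n$ over $N$, and so lies in $V(\M)$.
Thus $X\subseteq\bigcup_iu_i^{-1}V$ holds in $\M$. This is a first-order
condition on the $u_i$, so it also has a solution in $\N$.
\qed

\subsection{Covers of groups}

From now on $G$ is connected. Let $p:\tilde G\to G$ be the covering given by
Proposition \ref{prop univ} with base point $1$, and let
$\pi_1(G)=\pi_1(G,1)$. We write $g\gamma$ and $\gamma g$ for the translates of
a path. For arcs with the same domain and direction, $\gamma\delta$ denotes the
pointwise product.

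\begin{lem}\label{lem group}
The rule $[\alpha][\beta]=[\alpha\cdot g\beta]$, where $g=p[\alpha]$, makes
$\tilde G$ an abstract group and $p$ a homomorphism with central kernel
$\pi_1(G)$. If $\xi,\eta\in\tilde G$, and $\gamma,\delta$ are arcs with the
same domain and direction starting at $p(\xi),p(\eta)$, then
\begin{equation}\label{eq prod}
(\xi*\gamma)(\eta*\delta)=(\xi\eta)*(\gamma\delta).
\end{equation}
\end{lem}

\pf
The product is well defined because translations preserve homotopy. It is
associative, the empty path is its identity, and $[g^{-1}\bar\alpha]$ is the
inverse of $[\alpha]$. Clearly $p$ is a homomorphism with kernel $\pi_1(G)$.

For paths $\gamma$ from $g$ to $g'$ and $\delta$ from $h$ to $h'$ we have
\begin{equation}\label{eq square}
\gamma h\cdot g'\delta\sim g\delta\cdot\gamma h'.
\end{equation}
For arcs this comes from the map $(t,s)\mapsto\gamma(t)\delta(s)$ on a
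rectangle, and the general case follows by induction on the number of arcs. For
arcs with the same domain and direction, the diagonal of the rectangle shows
that both sides are homotopic to $\gamma\delta$.

Taking $g=h=h'=1$ in (\ref{eq square}) gives $[\gamma][\delta]=[\delta][\gamma]$,
so $\pi_1(G)$ is central. For (\ref{eq prod}), write $\xi=[\alpha]$ and
$\eta=[\beta]$. The left side is represented by
\[
\alpha\cdot\gamma\cdot g'\beta\cdot g'\delta
\ \sim\ \alpha\cdot g\beta\cdot\gamma h\cdot g'\delta
\ \sim\ \alpha\cdot g\beta\cdot(\gamma\delta),
\]
and the last path represents the right side.
\qed

\begin{thm}\label{thm main1}
Let $q:Y\to G$ be a covering with $Y$ connected, and let $q(y_0)=1$.

(1) There is a unique group law with identity $y_0$ that makes the manifold $Y$
a locally definable group and $q$ a homomorphism.

(2) The kernel of $q$ is a central locally definable subgroup, and
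\[
\ker q\simeq\pi_1(G)/q_*\pi_1(Y,y_0)\simeq Cov(Y/G).
\]
\end{thm}

\pf
Define $\Phi:\tilde G\to Y$ by $\Phi[\alpha]=y_0*\alpha$. Then $q\Phi=p$ and
$\Phi(\xi*\gamma)=\Phi(\xi)*\gamma$, and $\Phi$ is onto because $Y$ is path
connected. Put $K=q_*\pi_1(Y,y_0)$. If $\alpha$ and $\beta$ have the same final
point, then $[\alpha][\beta]^{-1}=[\alpha\cdot\bar\beta]$. So by
(\ref{eq stab}) the fibres of $\Phi$ are the cosets of the central subgroup
$K$. Give $Y$ the group law of $\tilde G/K$. Then $q$ is a homomorphism with
central kernel $\pi_1(G)/K$, which is locally definable because $q$ is a
morphism.

Applying $\Phi$ to (\ref{eq prod}) gives
$(y*\gamma)(z*\delta)=(yz)*(\gamma\delta)$. Taking $z=y^{-1}$ and for $\delta$
the pointwise inverse $\gamma^{-1}$, we get
$(y*\gamma)^{-1}=y^{-1}*\gamma^{-1}$. By Lemma \ref{lem morph}, these two
identities say that multiplication and inversion are morphisms. The same lemma
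gives uniqueness. It also shows that an element of $Cov(Y/G)$ is determined by
its value at $y_0$, so $Cov(Y/G)$ consists exactly of the translations by
$\ker q$.
\qed

\begin{thm}\label{thm main2}
For every connected locally definable group $G$, and in particular for every
definably connected definable group,
\[
1\longrightarrow\pi_1(G)\longrightarrow\tilde G
\stackrel{p}{\longrightarrow}G\longrightarrow1
\]
is a central extension of locally definable groups. Here $p$ is a covering,
$\tilde G$ is simply connected and $\pi_1(G)$ is countable and discrete.
\end{thm}

\pf
Apply Theorem \ref{thm main1} to $p$, for which $\Phi$ is the identity. The
kernel $\pi_1(G)$ meets each of the countably many charts in at most one point.
\qed

\begin{thm}\label{thm main3}
For $i=1,2$ let $q_i:(Y_i,y_i)\to(G_i,1)$ be as in Theorem \ref{thm main1}, and
put $K_i=q_{i*}\pi_1(Y_i,y_i)$. Let $h:G_1\to G_2$ be a homomorphism of locally
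definable groups. There is a homomorphism of locally definable groups
$l:Y_1\to Y_2$ with $q_2l=hq_1$ if and only if $h_*K_1\subseteq K_2$, and then
$l$ is unique. The condition always holds when $Y_1=\tilde G_1$.
\end{thm}

\pf
Necessity follows by applying $\pi_1$. Conversely, the homomorphism
$[\alpha]\mapsto[h\circ\alpha]$ from $\tilde G_1$ to $\tilde G_2$ descends to
$l:\tilde G_1/K_1\to\tilde G_2/K_2$, and $l(y*\gamma)=l(y)*(h\circ\gamma)$. By
Lemma \ref{lem morph}, $l$ is a morphism and is unique.
\qed

The condition can fail: let $h$ and $q_1$ be the identity of the circle group,
and let $q_2$ be the squaring map.

\begin{nrmk}\label{rmk param}{\em
Manifolds in \cite{E01} are defined over finite sets. In Lemma \ref{lem morph},
if $f$, $q$ and the three manifolds are defined over $A$, then so is the
morphism $\tilde f$. Indeed, let $O$ be a chart of $Z$, and let $D$ be a finite
union of charts containing $\tilde f(O)$. The graph of $\tilde f|_O$ is a
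definable clopen subset of the $A$-definable set
$\{(z,y)\in O\times D:f(z)=q(y)\}$, hence a finite union of $A$-definable
cells. So Theorems \ref{thm main1} and \ref{thm main3} introduce no parameters.
When $G$ is definable, a finite good cover gives only finitely many different
transition maps, so $\tilde G$ is defined over a finite set. For other $G$ our
atlas of $\tilde G$ may use countably many parameters.
}\end{nrmk}

\subsection{Comparison with cellular homotopy}

In \cite[Definitions 2.19, 2.20 and 3.1--3.5]{E01}, a path is a chain of
constant or injective arcs, up to subdivision and reparametrisation. By the
monotonicity theorem each of our paths is such a chain. Homotopy with fixed
ends, which we write $\approx$, is generated there by moves across embedded
cells with definably compact closure. Cells of dimension $0$ and $1$ cancel
constant arcs and paths $\gamma\cdot\bar\gamma$. A $2$-cell exchanges two
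complementary parts of its boundary. By the conventions of \cite{E01}, a
homotopy may be refined along a cell decomposition, and equivalent atlases are
identified. We may thus take a good cover $\W$ from Corollary \ref{cor good} as
the atlas.

\begin{prop}
On a connected locally definable group $G$, the relations $\approx$ and $\sim$
coincide.
\end{prop}

\pf
Both relations give groupoids, so we need only compare paths $\alpha,\beta$
starting at $1$.

Suppose that $\alpha\approx\beta$. After refinement, each $2$-cell $H$ of the
homotopy is contained in, or disjoint from, each of finitely many members of
$\W$ covering its closure. So $H$ lies in each of them that meets its closure.
A lift of $H$ to a sheet of $\tilde G$ then lies in one sheet over each of
these members. These sheets extend the lift continuously to the closure, the
extensions agreeing on overlaps by density. Hence every lift of the boundary of
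$H$ is a loop. So the lifts of $\alpha$ and $\beta$ from the identity of
$\tilde G$ end at the same point, which means that $\alpha\sim\beta$.

For the converse we check (\ref{eq slide}) for $\approx$. Subdivide
$\gamma=(\delta,\eta)$ so that each coordinate is constant or strictly
monotone, and $\eta,\sigma\delta$ compare in the same way throughout $(a,b)$.
If $\delta$ is constant or $\eta=\sigma\delta$, moves of dimension at most $1$
suffice. Otherwise $F$ embeds the plate as the closure of a $2$-cell, and the
two sides of (\ref{eq slide}) are complementary parts of its boundary. Also,
$w\mapsto(w,\sigma(w))$ carries cells to cells. So Lemma \ref{lem cells} holds
for $\approx$ with the same cells, and the members of $\W$ are simply connected
for $\approx$. The construction in Proposition \ref{prop univ} therefore makes
the $\approx$-classes of paths from $1$ into a covering of $G$, in which the
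lift of such a path from the base point ends at its class. If
$\alpha\sim\beta$, these lifts have the same final point by Lemma
\ref{lem lift}, so $\alpha\approx\beta$.
\qed

Theorems \ref{thm main1}--\ref{thm main3} therefore hold with the fundamental
group defined as in \cite{E01}.

\end{document}
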